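\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Dyck}{Dyck}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PR}{\mathbb P}
\newcommand{\ER}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{The Joint Distribution of Displacement and Diagonal Inversions of Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A word of $n$ positive integers is a \emph{parking function} if for each $k\le n$ at least $k$ of its letters are at most $k$. The number of parking functions with displacement $i$ and with $j$ diagonal inversions is the dimension of the ring of diagonal coinvariants in bidegree $(i,j)$. We show that this number is
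$$(n+1)^{n-1}n^{-3}\bigl(\rho(in^{-3/2},jn^{-3/2})+o(1)\bigr),$$
uniformly in $i$ and $j$, where $\rho$ is a smooth density defined by a Brownian excursion. The same density governs rational parking functions and rational $q,t$-Catalan numbers of every limiting slope. We prove that $\rho$ is log-concave and that it is positive precisely above the hyperbola $xy=2/9$. We also relate the enumerators to the Airy$_\beta$ process of random matrix theory.
\end{abstract}

\maketitle

\section{Introduction}

Stanley and Yin \cite{SY} computed the joint distributions of many statistics on parking functions, and derived limit laws in cases where the generating function factors. Here we treat the pair formed by displacement and the diagonal inversion number. Its generating function, the Hilbert series of the diagonal coinvariants, has no such product form. The limit law of each of the two statistics is known. We find their joint limit law and, more precisely, an asymptotic formula for the individual coefficients.

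First some definitions. Cars $1,\dots,n$ enter a street with spaces $1,\dots,n$ in turn, and car $k$ takes the first free space numbered $a_k$ or higher. Let $b_1\le\cdots\le b_n$ be the sorted preferences. Every car finds a space exactly when $b_k\le k$ for all $k$.

More generally, let $m$ and $n$ be coprime positive integers, and put
$$r=\frac mn,\qquad \delta=\frac{(m-1)(n-1)}2 .$$
Let $\PF_{m/n}$ be the set of words $\pi=(a_1,\dots,a_n)$ of positive integers with $b_k\le 1+(k-1)r$ for all $k$. These are the \emph{rational parking functions}, and $m=n+1$ is the classical case. The sorted sequences $b$ are the \emph{rational Dyck paths}, and they form the set $\Dyck_{m/n}$. Pollak's circle argument (see \cite{SY}) gives $|\PF_{m/n}|=m^{n-1}$: among the $m$ rotations of a list of preferences on a circle with $m$ spaces, exactly one is a parking function. Our proofs start from a continuous form of this argument.

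We now list the statistics and what is known about them.

\begin{itemize}
\item Displacement (area): $\dis(\pi)=\dis(b)=\delta+n-\sum a_k$. In the classical case this is the total distance that the cars drive past their preferred spaces.

\item Diagonal inversions: list the cars as $\gamma_1,\dots,\gamma_n$ in order of preference, breaking ties by increasing label. In the classical case put $h_k=k-b_k$. Following Haglund and Loehr \cite{HL}, $\dinv(\pi)$ counts the pairs $k<l$ with either $h_k=h_l$ and $\gamma_k<\gamma_l$, or $h_k=h_l+1$ and $\gamma_k>\gamma_l$. For instance, $(3,1,1,2)$ has $\dis=3$ and $\dinv=1$.

For general $m$, extend the sequences by $b_{k+n}=b_k+m$ and $\gamma_{k+n}=\gamma_k$, and put $d(j)=\lceil j/r\rceil$. Comparing pairs lexicographically, we have
\begin{align}
\dinv(\pi)&=\delta-\#\{(k,j)\in[n]\times[m-1]\colon (b_{k+d(j)},\gamma_{k+d(j)})<(b_k+j,\gamma_k)\},\label{dinvP}\\
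\dinv(b)&=\delta-\#\{(k,j)\in[n]\times[m-1]\colon b_{k+d(j)}<b_k+j\}.\label{dinvD}
\end{align}
Remark \ref{rk:dinv} matches these formulas with the usual definitions.

\item Symmetry: let
$$H_{m/n}(q,t)=\sum_{\pi\in\PF_{m/n}}q^{\dis(\pi)}t^{\dinv(\pi)},\qquad
C_{m/n}(q,t)=\sum_{b\in\Dyck_{m/n}}q^{\dis(b)}t^{\dinv(b)}.$$
The rational shuffle theorem, proved by Mellit \cite{Mellit} in the form stated in \cite{BGLX}, implies that
\begin{equation}\label{symmetry}
H_{m/n}(q,t)=H_{m/n}(t,q),\qquad C_{m/n}(q,t)=C_{m/n}(t,q).
\end{equation}
For classical Dyck paths there are now bijective proofs \cite{BHLY,Hawkes}.

\item Diagonal coinvariants: let $DR_n$ be the quotient of $\mathbb C[x_1,y_1,\dots,x_n,y_n]$ by the ideal generated by the $\mathfrak S_n$-invariants without constant term. By the theorems of Haiman \cite{Haiman2} and of Carlsson and Mellit \cite{CM}, its bigraded Hilbert series is $H_{(n+1)/n}(q,t)$.

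\item Limit laws: in the classical case the rescaled displacement tends to the area under a Brownian excursion. See \cite{FPV,DH} for parking functions and \cite{Takacs} for Dyck paths. A local limit theorem for the area of a random walk excursion is in \cite{DKW}. For the pair $(\dis,\dinv)$, Cavey \cite{Cavey} found the limit on Dyck paths when $n$ is fixed and $m=an+1$ grows. To our knowledge the joint asymptotics for $n\to\infty$ have not been determined before.
\end{itemize}

The following notation will be used throughout.
\begin{center}
\begin{tabular}{l|c|c}
 & labelled case & unlabelled case\\ \hline
uniformly random element of & $\PF_{m/n}$ & $\Dyck_{m/n}$\\
$\sigma^2$ & $r^2$ & $r(r+1)$\\
scale $S=\sigma n^{3/2}$ & $m\sqrt n$ & $\sqrt{mn(m+n)}$
\end{tabular}
\end{center}
Unless we say otherwise, $n\to\infty$ while $r$ stays in a compact subset of $(0,\infty)$. The letters $c$ and $C$ denote positive constants that depend only on this subset and may change from line to line.

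\begin{remark}\label{rk:dinv}
Let $\rk_k=(k-1)m-(b_k-1)n$ be the rank of the $k$th north step of the path, and let $\Delta=\bigcup_k(\rk_k+n\Z_{\ge0})$. As $j$ runs through $[m-1]$, so does $md(j)-nj$. The number $\rk_k+md(j)-nj$ lies outside $\Delta$ exactly when $b_{k+d(j)}<b_k+j$, and it is a rank exactly when $b_{k+d(j)}=b_k+j$. Thus \eqref{dinvD} reads
$$\dinv(b)=\delta-\sum_{k=1}^n\#\bigl(\{\rk_k,\dots,\rk_k+m-1\}\setminus\Delta\bigr),$$
which is the formula of Gorsky and Mazin \cite{GM}. Formula \eqref{dinvP} subtracts in addition the number of pairs with $0<\rk_l-\rk_k<m$ and $\gamma_l<\gamma_k$. This is the correction $\mathrm{maxtdinv}-\mathrm{tdinv}$ of \cite{BGLX}. See also \cite{GMV}.
\end{remark}

\section{A local limit theorem for parking functions and Dyck paths}

Let $\ex$ be a standard Brownian excursion on $[0,1]$. Let $L$ be its local time, that is, the density of its occupation measure. Define
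$$A=\int_0^1\ex(u)\,du,\qquad B=\frac12\int_0^\infty L(y)^2\,dy .$$

\begin{theorem}\label{thm:main}
The pair $(A,B)$ has an infinitely differentiable density $\rho$. In both the labelled and the unlabelled case,
$$\sup_{i,j\in\Z}\left|S^2\,\PR(\dis=i,\ \dinv=j)-\rho\left(\frac iS,\frac jS\right)\right|\longrightarrow0 .$$
More generally, let $\Delta_1,\Delta_2$ be the forward differences in $i$ and $j$. For fixed $a,b\ge0$,
$$\sup_{i,j\in\Z}\left|S^{2+a+b}\Delta_1^a\Delta_2^b\,\PR(\dis=i,\ \dinv=j)-\partial_x^a\partial_y^b\rho\left(\frac iS,\frac jS\right)\right|\longrightarrow0 .$$
\end{theorem}

We do not have a closed formula for $\rho$, but we can describe its shape.

\begin{theorem}\label{thm:shape}
The density $\rho$ is symmetric and log-concave. It is positive at $(x,y)$ if and only if $x>0$ and $xy>2/9$.
\end{theorem}

\begin{corollary}
Taking $m=n+1$, we have uniformly in $i$ and $j$
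\begin{align*}
\dim DR_n^{(i,j)}&=\frac{(n+1)^{n-1}}{n^3}\left(\rho\left(\frac i{n^{3/2}},\frac j{n^{3/2}}\right)+o(1)\right),\\
[q^it^j]\,C_{(n+1)/n}(q,t)&=\frac1{2n^3}\cdot\frac1{n+1}\binom{2n}{n}\left(\rho\left(\frac i{\sqrt2\,n^{3/2}},\frac j{\sqrt2\,n^{3/2}}\right)+o(1)\right).
\end{align*}
In particular, if $i\sim xn^{3/2}$ and $j\sim yn^{3/2}$, then $\dim DR_n^{(i,j)}$ has the maximal order $(n+1)^{n-1}n^{-3}$ if and only if $xy>2/9$.
\end{corollary}

Section \ref{sec:I} proves convergence in distribution. Section \ref{sec:II} proves a bound on the characteristic function over the whole torus, and Theorem \ref{thm:main} follows. Theorem \ref{thm:shape} is proved in Section \ref{sec:further}.

\section{The circle argument: Part I}\label{sec:I}

In this section only, we also allow $r\to\infty$ in the labelled case. This will be needed for log-concavity.

Choose \emph{gaps} $\eta_1,\dots,\eta_n\ge0$ with sum $m$ uniformly at random. In the labelled case they are real numbers, and $p_0$ is an independent uniform point of $[0,1)$. In the unlabelled case they are integers, and $p_0=0$. Extend the gaps periodically, and define for all $k\in\Z$
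$$p_k-p_{k-1}=\eta_k,\qquad v_k=kr-p_k .$$
Then $p_{k+n}=p_k+m$, and the \emph{heights} $v_k$ have period $n$. Put
\begin{align}
X&=\sum_{k=1}^n\bigl(kr-\lfloor p_k\rfloor\bigr)-n\min_k\bigl(kr-\lfloor p_k\rfloor\bigr)-\frac{n-1}2,\label{X}\\
Y&=\delta-\#\{(k,j)\in[n]\times[m-1]\colon p_{k+d(j)}<p_k+j\}.\label{Y}
\end{align}

\begin{lemma}\label{lm:model}
The pair $(X,Y)$ has the same distribution as $(\dis,\dinv)$.
\end{lemma}

\begin{proof}
Neither $X$ nor $Y$ changes if we shift the index $k$ or add an integer to all $p_k$. Since $m$ and $n$ are coprime, the periodic sequence $kr-\lfloor p_k\rfloor$ takes $n$ distinct values. Shift the index so that the minimum occurs at $k=1$, and translate so that $\lfloor p_1\rfloor=1$. This is the only normalization for which $b_k=\lfloor p_k\rfloor$, $k\in[n]$, is a Dyck path. After it, \eqref{X} gives $X=\delta+n-\sum b_k$.

In the unlabelled case each Dyck path comes from exactly $n$ gap sequences, and \eqref{Y} is \eqref{dinvD}.

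In the labelled case we may obtain the $p_k$ by dropping $n$ independent uniform points on $\R/m\Z$, lifting them to $\R$, and indexing from the first point dropped. Number the cars by increasing fractional part. The integer parts form a uniform word over $\Z/m\Z$, so the normalization produces a uniform parking function. With this numbering \eqref{Y} is \eqref{dinvP}.
\end{proof}

We need two other expressions for $Y$. The second shows that only points of nearly equal height interact. With $j$ ranging over the integers, let
\begin{align*}
g_d(x)&=\#\{j\in((d-1)r,dr)\colon j>x\}+\#\{j\in(dr,(d+1)r)\colon j<x\},\\
\kappa(k,l)&=\#\{j\in((l-k-1)r,(l-k)r)\colon p_{l-1}\le p_k+j\le p_l\}.
\end{align*}
The function $\kappa$ has period $n$ in each variable.

\begin{lemma}\label{lm:local}
We have
\begin{equation}\label{twoforms}
Y=\delta-\sum_{1\le k<l\le n}g_{l-k}(p_l-p_k)=\frac12\sum_{k,l=1}^n\kappa(k,l)-\frac{m-1}2 .
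\end{equation}
Moreover $\kappa(k,l)=0$ unless $v_l-r<v_k<v_{l-1}+r$.
\end{lemma}

\begin{proof}
For $j\in[m-1]$ the number $j/r$ is not an integer. Hence $d(j)=d$ means $j\in((d-1)r,dr)$, and $d(m-j)=n+1-d(j)$.

The terms of \eqref{Y} with $d(j)=n$ vanish. The others compare $p_k$ with $p_l$, or $p_l$ with $p_{k+n}$, for some $1\le k<l\le n$. Replacing $j$ by $m-j$ in the latter terms gives the first formula.

The same substitution, with a shift of $k$, shows that $\delta-Y$ also counts the pairs $(k,j)$ with $p_{k+d(j)-1}>p_k+j$. Each of the $n(m-1)$ pairs is counted there, or in \eqref{Y}, or by $\kappa(k,k+d(j))$, and in only one of these. So $2(\delta-Y)+\sum\kappa(k,l)=n(m-1)$, which is the second formula.

Finally, if $\kappa(k,l)\ne0$ then $p_l-p_k>(l-k-1)r$ and $p_{l-1}-p_k<(l-k)r$. These are the stated inequalities.
\end{proof}

We compare the gaps with \emph{free gaps}. These are independent variables of mean $r$, exponential in the labelled case and geometric on $\{0,1,\dots\}$ in the unlabelled case. Their variance is $\sigma^2$. Conditioning $n$ free gaps to have sum $m$ gives back the circle.

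Let $f_d$ be the density, or mass function, of the sum $\Sigma_d$ of $d$ free gaps. Let $\phi_\eps$ be the centered normal density of variance $\eps$. The classical local central limit theorem gives, uniformly in $r$ and $x$,
\begin{equation}\label{lclt}
\sigma\sqrt d\,f_d(x)=\phi_1\left(\frac{x-dr}{\sigma\sqrt d}\right)+o(1)\quad(d\to\infty),\qquad f_d(x)\le\frac C{\sigma\sqrt d}\quad(d\ge1).
\end{equation}
Here $x$ is an integer in the unlabelled case. Since $\PR(\eta_1\ge x)=(\sigma^2/r)f_1(x)$ for $x\ge0$, we also have
\begin{equation}\label{renewal}
\PR(\Sigma_{d-1}\le x\le\Sigma_d)=\frac{\sigma^2}rf_d(x).
\end{equation}
On the circle, any $k\le3n/4$ consecutive gaps have density
\begin{equation}\label{density}
\frac{f_{n-k}(m-\Sigma_k)}{f_n(m)}\le C
\end{equation}
with respect to free gaps.

For $N\le n$ let $K_N=\frac12\sum_{k,l=1}^N\kappa(k,l)$, which is a function of $\eta_1,\dots,\eta_N$. Let $w_N$ be the piecewise linear path on $[0,1]$ with $w_N(k/N)=(v_k-v_0)/(\sigma\sqrt N)$. For a continuous path $w$ define
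$$\mathcal E_\eps(w)=\frac12\int_0^1\!\!\int_0^1\phi_\eps(w(u)-w(u'))\,du\,du' .$$
This is continuous in $w$. If $w$ has a square integrable local time $L_w$, then $\mathcal E_\eps(w)\to\frac12\int L_w^2$ as $\eps\to0$. The next lemma adapts a familiar smoothing argument for self-intersections of random walks (see \cite{Chen}) to the kernel $\kappa$.

\begin{lemma}\label{lm:free}
Let the gaps be free, and let $N\to\infty$ with $N<n$. For each $\eps\in(0,1)$,
$$\limsup\ \ER\left|\frac{K_N}{\sigma N^{3/2}}-\mathcal E_\eps(w_N)\right|\le C\sqrt\eps .$$
\end{lemma}

\begin{proof}
We begin with moment bounds. Always $\kappa(k,l)\le\eta_l+1$. Let $k'<k<l$ and condition on $\eta_{k+1},\dots,\eta_l$. At most $r+1$ integers $j$ can contribute to $\kappa(k',l)$, and each requires $p_k-p_{k'}$ to lie in an interval of length $\eta_l$. By \eqref{lclt},
$$\ER\bigl(\kappa(k',l)\mid\eta_{k+1},\dots,\eta_l\bigr)\le\frac{C(\eta_l+1)}{\sqrt{k-k'}} .$$
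In particular $\ER(\kappa(k,l)\mid\eta_l)\le C(\eta_l+1)/\sqrt{l-k}$. Put $F_l=\sum_{0\le k<l}\kappa(k,l)$. Since $\ER(\eta_l+1)^2\le C\sigma^2$, we obtain
\begin{equation}\label{moments}
\ER\,\kappa(k,l)\le\frac{C\sigma}{\sqrt{l-k}},\qquad \ER F_l^2\le C\sigma^2N\qquad(0\le k<l\le N).
\end{equation}

The part of $2K_N$ with $k<l$ is $\sum_lF_l$, apart from the terms with $k=0$, whose total mean is $O(\sigma\sqrt N)$. The part with $l\le k$ is $\sum_lF_l$ computed from the reversed gap sequence. Reversal preserves the law of the gaps and the value of $\mathcal E_\eps(w_N)$. It therefore suffices to prove the estimate with $\sum_lF_l$ in place of $K_N$.

Let $h=\lceil\eps N\rceil$. For $l\ge h$ put
$$F_l'=\sum_{0\le k\le l-h}\kappa(k,l),\qquad G_l=\ER(F_l'\mid\eta_1,\dots,\eta_{l-h}).$$
By \eqref{moments}, replacing $\sum F_l$ by $\sum F'_l$ costs at most $C\sigma N\sqrt h$ in mean. The variables $F'_l-G_l$ and $F'_{l'}-G_{l'}$ are orthogonal when $|l-l'|\ge h$. Hence $\ER\bigl(\sum_l(F_l'-G_l)\bigr)^2\le C\sigma^2hN^2$. Both errors are $O(\sqrt\eps\,\sigma N^{3/2})$.

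Let $\nu_d$ be the number of integers in $((d-1)r,dr)$. By \eqref{renewal}, $G_l$ is the sum of $(\sigma^2/r)f_h(p_k+j-p_{l-h})$ over $k\le l-h$ and over the $\nu_{l-k}$ relevant integers $j$. The argument of $f_h$ is $hr+v_{l-h}-v_k+O(r)$. So \eqref{lclt} gives
$$\frac1{\sigma N^{3/2}}\sum_lG_l=\frac1{N^2}\sum_{l=h}^N\sum_{k=0}^{l-h}\frac{\nu_{l-k}}r\,\phi_\eps\left(w_N\Bigl(\frac{l-h}N\Bigr)-w_N\Bigl(\frac kN\Bigr)\right)+o(1).$$
Now $\nu_1+\cdots+\nu_d=\lfloor dr\rfloor$ for $d<n$, so $\nu_d/r$ is bounded and has average $1+o(1)$ over long intervals. The paths $w_N$ are tight by Donsker's theorem. We may therefore replace $\nu_{l-k}/r$ by $1$, with an error that tends to $0$ in mean. What remains is a Riemann sum for the integral of $\phi_\eps(w_N(u)-w_N(u'))$ over $0<u'<u<1-\eps$. That integral is within $\sqrt\eps$ of $\mathcal E_\eps(w_N)$.
\end{proof}

\begin{proposition}\label{pr:weak}
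The pair $(X/S,Y/S)$ converges in distribution to $(A,B)$.
\end{proposition}

\begin{proof}
On the circle the increments of $w_n$ are exchangeable and sum to $0$. Applying \eqref{density} to the two halves of the circle, we see that in probability their squares sum to $1+o(1)$ and their largest absolute value is $o(1)$. Hence $w_n$ converges to a Brownian bridge $\mathbf b$ \cite[Theorem 24.2]{Billingsley}. By \eqref{X}, $X/S=\int w_n-\min w_n+o(1)$.

Cut $\Z/n\Z$ into three nearly equal arcs $I_1,I_2,I_3$, and write $K(I)=\frac12\sum_{k,l\in I}\kappa(k,l)$. Then
$$K_n=K(I_1\cup I_2)+K(I_2\cup I_3)+K(I_3\cup I_1)-K(I_1)-K(I_2)-K(I_3).$$
By \eqref{density}, Lemma \ref{lm:free} applies to each of these six arcs. Letting $\eps\to0$, we find that the six variables $K(I)/S$ converge, jointly with $w_n$, to $\frac12\int L_I^2$. Here $L_I$ is the local time of $\mathbf b$ on the limiting arc. The displayed combination of these limits is $\frac12\int L_{\mathbf b}^2$.

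Since $m=o(S)$, \eqref{twoforms} shows that $(X/S,Y/S)$ converges to $\bigl(\int\mathbf b-\min\mathbf b,\ \frac12\int L_{\mathbf b}^2\bigr)$. By Vervaat's theorem \cite{Vervaat}, the path $\mathbf b-\min\mathbf b$, read cyclically from its minimum, is a standard excursion. So the limit has the law of $(A,B)$.
\end{proof}

\section{The circle argument: Part II}\label{sec:II}

The law of the gaps is invariant under all permutations, not just rotations. We now use this to produce cancellation in the characteristic function. We shall reverse many short runs of gaps, at heights so far apart that they do not interact. The reversals come in pairs. As in Weyl differencing, the mixed difference over a pair eliminates both $X$ and the influence of the rest of the circle.

A \emph{block of type $(\ell,s)$}, where $2s\le\ell$, is a sequence of $\ell$ consecutive gaps, say $\eta_1,\dots,\eta_\ell$. It carries two commuting involutions: $\tau_1$ reverses the first $s$ gaps, and $\tau_2$ reverses the last $s$. They move disjoint sets of points $p_k$, all with $0<k<\ell$. Define
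$$D=K_\ell-K_\ell\circ\tau_1-K_\ell\circ\tau_2+K_\ell\circ\tau_1\tau_2 .$$
A term $\kappa(k,l)$ that is affected by both involutions has $k,l\in[\ell]$. So for a block on the circle, \eqref{twoforms} shows that $D$ is also the mixed difference of $Y$.

Let $R$ be the maximum of $|v_k-v_0|$ over $0\le k\le\ell$ and over the four versions of the block. Both $|D|$ and $R$ depend only on the gaps of the block, and both are invariant under $\tau_1$ and $\tau_2$.

\begin{lemma}\label{lm:block}
There are constants $c_0,C_0>0$ with the following property. If $C_0n^{-3/2}\le|\alpha|\le\pi$, then there is a type $(\ell,s)$ with $\ell\le\min(C_0|\alpha|^{-2/3},n/2)$ such that a block of free gaps satisfies
\begin{equation}\label{good}
c_0\le|\alpha D|\le\pi\qquad\text{and}\qquad R\le C_0\sqrt\ell
\end{equation}
with probability at least $c_0$.
\end{lemma}

\begin{proof}
We distinguish small and large frequencies.

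Case A: $|\alpha|\le\alpha_0$, for a small constant $\alpha_0$. Take $\ell=2s$, and first let $s\to\infty$ with $\ell<n$. Then $w_\ell$ converges to a Brownian motion $W$. Let
$$W_1(u)=W(\tfrac12-u)-W(\tfrac12),\qquad W_2(u)=W(\tfrac12+u)-W(\tfrac12)\qquad(0\le u\le\tfrac12).$$
These are independent Brownian motions. Call their local times $L_1$ and $L_2$. In the limit, $\tau_a$ replaces $W_a(u)$ by $W_a(\frac12)-W_a(\frac12-u)$, and so it replaces $L_a(x)$ by $L_a(W_a(\frac12)-x)$. Each of the four versions of the block consists of free gaps. Applying Lemma \ref{lm:free} to all four gives the convergence in distribution
$$\frac D{\sigma\ell^{3/2}}\longrightarrow\int\Gamma_1(x)\Gamma_2(x)\,dx,\qquad \Gamma_a(x)=L_a(x)-L_a(W_a(\tfrac12)-x).$$

The functions $\Gamma_1,\Gamma_2$ are independent and identically distributed elements of $L^2(\R)$. They are almost surely nonzero, because $\int x\Gamma_a(x)\,dx=2\int_0^{1/2}W_a-\frac12W_a(\frac12)$ is a nondegenerate normal variable. Choose a nonzero point in the support of their law. With positive probability both lie close to it, and then $\int\Gamma_1\Gamma_2>0$.

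The limit law does not depend on $r$, and $R/\sqrt\ell$ is tight. So there are constants $c_1,C_1,s_0$ such that, whenever $s_0\le s<n/2$,
$$\PR\bigl(c_1s^{3/2}\le|D|\le C_1s^{3/2},\ R\le C_1\sqrt\ell\bigr)\ge c_1 .$$
Now take $s=\lfloor(C_1|\alpha|)^{-2/3}\rfloor$. We have $s\ge s_0$ if $\alpha_0$ is small, and $\ell\le n/2$ if $C_0$ is large.

Case B: $\alpha_0<|\alpha|\le\pi$. It suffices to find a bounded type for which $|D|=1$ and $R\le C$ with probability at least $c$. By enlarging $C_0$ we may assume that $n$ is large.

Let $j=\lfloor2r\rfloor+1$ and $d=\lfloor j/r\rfloor$. Then $2\le d\le C$, and the interval $(dr,(d+1)r)$ contains the integer $j$. Let $j^*$ be the largest integer in this interval. The function $g_d$ is constant on $(j^*,\infty)$, and it is smaller by exactly $1$ on $(j^*-1,j^*]$.

Take $\ell=d+2$ and $s=2$, so that $\tau_1$ moves only $p_1$ and $\tau_2$ moves only $p_{d+1}$. Consider the event
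$$p_{d+1}-p_1=\eta_2+\cdots+\eta_{d+1}\in(j^*-1,j^*],\qquad \eta_1,\eta_{d+2}\in[j^*+1,j^*+2].$$
It has probability at least $c$. On it the gaps are bounded, so $R\le C$ and the block can be completed to a circle. By the first formula in \eqref{twoforms}, $-D$ is the mixed difference of $g_d(p_{d+1}-p_1)$. In each of the other three versions of the block we have $p_{d+1}-p_1>j^*$. Hence $|D|=1$.
\end{proof}

\begin{proposition}\label{pr:fourier}
For all real $\theta$ and all $|\alpha|\le\pi$,
$$\bigl|\ER\,e^{\ii(\theta X+\alpha Y)}\bigr|\le C\exp\bigl(-c\,|S\alpha|^{1/6}\bigr).$$
\end{proposition}

\begin{proof}
We may assume that $|\alpha|\ge C_0n^{-3/2}$. Take $(\ell,s)$ from Lemma \ref{lm:block}. Cut $M=\lfloor n/(2\ell)\rfloor$ consecutive blocks out of the first half of the circle. Note that $M\ge c|S\alpha|^{2/3}$.

Call a block \emph{good} if it satisfies \eqref{good}. Let $V_b=v_{(b-1)\ell}$ be the initial height of block $b$, and put $R'=2C_0\sqrt\ell+r+1$. Go through the blocks in order, and select a block if it is good and its initial height differs by more than $R'$ from those of all blocks already selected. Then discard the lowest selected block, if there is one. Let $\mathcal J$ be the set that remains.

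We first claim that
\begin{equation}\label{many}
\PR\bigl(|\mathcal J|<cM^{1/4}\bigr)\le C\exp(-cM^{1/4}).
\end{equation}
By \eqref{density} we may assume that the gaps are free. The blocks are then independent, so at least $c_0M/2$ of them are good, except with probability $e^{-cM}$.

The sequence $V_b$ is a random walk. Since $R'\le C\sqrt\ell$, \eqref{lclt} gives $\PR(|V_{b+u}-V_b|\le2R')\le C/\sqrt u$. Fix $b$ and consider the interval $[V_b-R',V_b+R']$. After any visit of the walk to this interval, the expected number of further visits up to time $M$ is at most $C\sqrt M$. So $\lceil2C\sqrt M\rceil$ further visits occur with probability at most $1/2$. By the strong Markov property, more than $M^{3/4}$ visits after time $b$ occur with probability at most $C\exp(-cM^{1/4})$.

Take a union bound over $b$. Outside the exceptional events, each selected block excludes at most $M^{3/4}$ later ones. At least $cM^{1/4}$ blocks are then selected, and \eqref{many} follows.

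Next, the $2M$ involutions generate a group that preserves the law of the configuration. This group fixes every $V_b$ and the set of good blocks, so it fixes $\mathcal J$. We may therefore replace $e^{\ii(\theta X+\alpha Y)}$, inside the expectation, by its average over the $4^{|\mathcal J|}$ versions of the blocks in $\mathcal J$. We show that this average factors.

In every version, all heights in a block $b\in\mathcal J$ lie within $C_0\sqrt\ell$ of $V_b$. They therefore exceed the initial height of the discarded block by more than $1$. Since $kr-\lfloor p_k\rfloor\in[v_k,v_k+1)$, the minimum in \eqref{X} is attained outside the blocks of $\mathcal J$, and it is the same in all versions. Thus $X$ is a constant plus a sum of terms, each affected by only one involution.

Suppose that $\kappa(k,l)$ involves moved points from two blocks of $\mathcal J$. Then $k$ lies in one of them, and both $l-1$ and $l$ lie in the other. Heights in these two blocks differ by more than $r$. By Lemma \ref{lm:local}, $\kappa(k,l)=0$ in all versions.

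It follows that $\theta X+\alpha Y$ is a constant plus $\sum_{b\in\mathcal J}\Phi_b$, where $\Phi_b$ depends only on the version of block $b$. The mixed difference of $\Phi_b$ is $\alpha D_b$. Group its four values into the two pairs related by $\tau_1$. For some real $\psi$ this gives
$$\left|\frac14\sum e^{\ii\Phi_b}\right|\le\frac{|\cos\psi|+|\cos(\psi+\alpha D_b/2)|}2\le\sqrt{\frac{1+|\cos(\alpha D_b/2)|}2}\le\cos\frac{c_0}4 .$$
The middle step uses $\cos^2x+\cos^2y=1+\cos(x+y)\cos(x-y)$, and the last step uses \eqref{good}. Hence
$$\bigl|\ER\,e^{\ii(\theta X+\alpha Y)}\bigr|\le\ER\,\bigl(\cos(c_0/4)\bigr)^{|\mathcal J|}\le C\exp(-cM^{1/4})$$
by \eqref{many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi_n(\xi,\zeta)=\ER\,e^{\ii(\xi X+\zeta Y)/S}$. By \eqref{symmetry} it is symmetric in $\xi$ and $\zeta$. Proposition \ref{pr:fourier} therefore gives
$$|\varphi_n(\xi,\zeta)|\le C\exp\bigl(-c\max(|\xi|,|\zeta|)^{1/6}\bigr)\qquad\text{on }[-\pi S,\pi S]^2 .$$
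By Proposition \ref{pr:weak}, $\varphi_n$ converges pointwise to the characteristic function $\varphi$ of $(A,B)$. So $\varphi$ obeys the same bound on $\R^2$, and $(A,B)$ has a smooth density $\rho$.

By Fourier inversion, $S^{2+a+b}\Delta_1^a\Delta_2^b\,\PR(X=i,Y=j)$ equals
$$\frac1{4\pi^2}\iint_{[-\pi S,\pi S]^2}\bigl(S(e^{-\ii\xi/S}-1)\bigr)^a\bigl(S(e^{-\ii\zeta/S}-1)\bigr)^b\varphi_n(\xi,\zeta)\,e^{-\ii(\xi i+\zeta j)/S}\,d\xi\,d\zeta .$$
Omit the last factor of the integrand and extend the rest by zero to $\R^2$. By dominated convergence it tends in $L^1(\R^2)$ to $(-\ii\xi)^a(-\ii\zeta)^b\varphi(\xi,\zeta)$. The omitted factor has modulus $1$, so the convergence is uniform in $i$ and $j$.
\end{proof}

\section{Further results}\label{sec:further}

We turn to the limit law itself. Its symmetry is immediate from \eqref{symmetry}. The first two subsections prove the rest of Theorem \ref{thm:shape}.

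\subsection{Log-concavity}
A probability measure is log-concave if it has a log-concave density on the affine span of its support. Uniform measures on convex bodies are log-concave, and the class is closed under linear maps and weak limits \cite{Borell}. We use two results from algebraic geometry.

\begin{itemize}
\item The punctual Hilbert scheme $Z_n$ of the plane is a reduced and irreducible projective variety with an action of $(\mathbb C^*)^2$. It has an ample equivariant line bundle $\mathcal O(1)$ such that, for large $a$, the character of $H^0(Z_n,\mathcal O(a))$ is the higher $q,t$-Catalan number \cite{Briancon,Haiman1}. By \cite{Mellit} this character is $C_{(an+1)/n}(q,t)$.

\item Let a torus act on an irreducible projective variety with an ample equivariant line bundle $\mathcal L$. As $a\to\infty$, the distribution of the weights of $H^0(\mathcal L^{a})$, divided by $a$, converges to a linear image of the uniform measure on a convex body. This is due to Okounkov \cite{Okounkov}; see also \cite{KK}.
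\end{itemize}

\begin{proposition}
The density $\rho$ is log-concave.
\end{proposition}

\begin{proof}
Fix $n$ and let $m=an+1$ with $a\to\infty$. By the two results above, the law of $(X,Y)/(m\sqrt n)$ in the unlabelled case converges to a log-concave measure $\mu_n$. Up to scaling, this is the measure studied by Cavey \cite{Cavey}.

We have $g_d(x)=\min(|x-dr|,r)+O(1)$. So by \eqref{X} and \eqref{twoforms}, $(X,Y)/m$ is within $O(n^2/m)$ of a fixed continuous function of $(\eta_1/m,\dots,\eta_n/m)$. In both cases this vector tends to the uniform distribution on the simplex. Hence the labelled case has the same limit $\mu_n$.

For each $n$ choose $a\ge n$ so large that the labelled law is within $1/n$ of $\mu_n$ in the L\'evy--Prokhorov metric. Proposition \ref{pr:weak} allows $r\to\infty$ in the labelled case. It shows that $\mu_n$ converges to the law of $(A,B)$, which is therefore log-concave.
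\end{proof}

\subsection{The hyperbola}
Let $\Lambda(y)=\int_0^yL$. Jeulin's theorem \cite{Jeulin} says that $\tilde\ex(u)=\frac12L(\Lambda^{-1}(u))$, $0\le u\le1$, is again a standard excursion. Since $A=\int_0^\infty(1-\Lambda(y))\,dy$, the substitution $u=\Lambda(y)$ gives
\begin{equation}\label{jeulin}
(A,B)=\left(\frac12\int_0^1\frac{1-u}{\tilde\ex(u)}\,du,\ \int_0^1\tilde\ex(u)\,du\right).
\end{equation}

\begin{proposition}
We have $\rho(x,y)>0$ if and only if $x>0$ and $xy>2/9$.
\end{proposition}

\begin{proof}
By \eqref{jeulin} and the Cauchy--Schwarz inequality,
$$AB\ge\frac12\left(\int_0^1\sqrt{1-u}\,du\right)^2=\frac29 .$$
Since $\rho$ is continuous, it vanishes outside the stated open region.

For $\lambda>0$, the function $f(u)=\lambda\sqrt{1-u}$ in place of $\tilde\ex$ gives the point $(1/(3\lambda),2\lambda/3)$. We claim that this point lies in the support of $(A,B)$. Let $\eps>0$. Both integrals in \eqref{jeulin} are almost surely finite. So for small $h$, with positive probability, the set $[0,h]\cup[1-h,1]$ contributes less than $\eps$ to each of them. The same is true for $f$.

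Given the excursion on this set, the middle part is a Brownian bridge conditioned to stay positive. Its support in the uniform norm contains every positive continuous function with the given end values. Choose such a function that equals $f$ except on two very short intervals, where it is linear. We conclude that, with positive probability, both integrals are within $3\eps$ of their values for $f$. This proves the claim.

The support thus contains the positive branch of $xy=2/9$. By log-concavity it contains the convex hull of this branch, which is $\{x>0,\ xy\ge2/9\}$. A log-concave density is positive in the interior of its support.
\end{proof}

\subsection{Random matrices}
For $\beta>0$ let $\lambda_1>\lambda_2>\cdots$ be the Airy$_\beta$ point process, the limit of the largest eigenvalues of the Gaussian $\beta$-ensemble. We normalize it so that the $-\lambda_k$ are the Dirichlet eigenvalues of $-d^2/dx^2+x+2\beta^{-1/2}W'(x)$ on $(0,\infty)$, where $W'$ is white noise. Gorin and Shkolnikov \cite{GS} proved that for $T>0$,
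\begin{equation}\label{GS}
\ER\sum_ke^{T\lambda_k/2}=\sqrt{\frac2{\pi T^3}}\ \ER\exp\left(-\frac{T^{3/2}}2\int_0^1\ex+\frac{T^{3/2}}{2\beta}\int_0^\infty L^2\right).
\end{equation}

\begin{theorem}\label{thm:laplace}
For all real $x$ and $y$ we have $\ER\,e^{(x\dis+y\dinv)/S}\to\ER\,e^{xA+yB}$. In particular, all mixed moments converge. If $q=\exp(-T^{3/2}/(2S))$, then
$$\frac{H_{m/n}(q,q^{-2/\beta})}{m^{n-1}}\longrightarrow\sqrt{\frac{\pi T^3}2}\ \ER\sum_ke^{T\lambda_k/2}.$$
The same holds for $C_{m/n}(q,q^{-2/\beta})/C_{m/n}(1,1)$, with the unlabelled value of $S$.
\end{theorem}

\begin{proof}
By \eqref{X}, $0\le X\le n(\max v_k-\min v_k+1)$. Apply \eqref{density} to each half of the circle, and then apply Doob's inequality to the free walk. This shows that $\limsup\ER\,e^{xX/S}<\infty$ for every $x$. By \eqref{symmetry} the same holds for $Y$. The Cauchy--Schwarz inequality now gives uniform integrability, and the assertions follow from Proposition \ref{pr:weak} and \eqref{GS}.
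\end{proof}

\begin{corollary}
The correlation coefficient of $\dis$ and $\dinv$ tends to
$$\frac{9-3\pi}{10-3\pi}=-0.738\ldots .$$
\end{corollary}

\begin{proof}
In the classical case $q^{\binom n2}H_{(n+1)/n}(q,1/q)=(1+q+\cdots+q^n)^{n-1}$ \cite{Haiman2}. So $\dis-\dinv$ is distributed as a centered sum of $n-1$ independent uniform variables on $\{0,\dots,n\}$. Hence $A-B$ is normal with mean $0$ and variance $1/12$. Both $A$ and $B$ have variance $(10-3\pi)/24$ \cite{Takacs}, so their covariance is $(9-3\pi)/24$. Now apply Theorem \ref{thm:laplace}.
\end{proof}

\begin{remark}
The normality of $A-B$ is the case $\beta=2$ of \eqref{GS}. It was discovered in \cite{GS}, and Hariya \cite{Hariya} derived it from Jeulin's theorem. The argument above shows that it is also the limit of the product formula for the Hilbert series of $DR_n$ at $t=1/q$.
\end{remark}

\end{document}
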